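# A short proof of Brundan's multiplicity formula for Kac modules of $\mathfrak{gl}(m|n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Brundan's formula for the composition multiplicities of Kac modules. Restriction to one copy of $\mathfrak{sl}(1|1)$ shows that the Kac multiplicities of every projective module satisfy a family of linear relations. These relations replace the difficult step of the known translation functor proofs, which is to show that a translated projective is indecomposable. The proof uses only the PBW theorem, the classical representation theory of $\mathfrak{gl}(m)\oplus\mathfrak{gl}(n)$, and the quadratic Casimir element.

## 1. The theorem and what is new

Let $\mathfrak g=\mathfrak{gl}(m|n)$ over $\mathbb C$, with matrix units $e_{ij}$ indexed by $\{-m,\dots,-1,1,\dots,n\}$. Write $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_0=\mathfrak{gl}(m)\oplus\mathfrak{gl}(n)$, and $\mathfrak g_1$ and $\mathfrak g_{-1}$ are spanned by the $e_{ij}$ and the $e_{ji}$, respectively, with $i<0<j$.

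A *weight* is a sum $\lambda=\sum\lambda_i\delta_i$ with $\lambda_i\in\mathbb Z$, where $\delta_i$ picks out the $i$th diagonal entry. It is *dominant* if $\lambda_{-m}\ge\dots\ge\lambda_{-1}$ and $\lambda_1\ge\dots\ge\lambda_n$. Put $(\delta_i|\delta_j)=\operatorname{sgn}(i)\delta_{ij}$ and $\rho=-\sum i\delta_i$. The group $W=S_m\times S_n$ has the dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$.

For dominant $\lambda$, let $L_0(\lambda)$ be the simple $\mathfrak g_0$-module of highest weight $\lambda$. The *Kac module* is
$$K(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_1)}L_0(\lambda),$$
where $\mathfrak g_1$ kills $L_0(\lambda)$. Its unique simple quotient is $L(\lambda)$.

**Theorem** (Brundan [B, Main Theorem]). *Let $\lambda$ be dominant. Let $r$ be maximal such that there exist $-m\le i_1<\dots<i_r<0<j_r<\dots<j_1\le n$ with $(\lambda+\rho|\delta_{i_s}-\delta_{j_s})=0$ for each $s$. Let $(k_1,\dots,k_r)$ be the lexicographically smallest tuple of positive integers such that, for every $\theta\in\{0,1\}^r$, the weight*
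$$\lambda+\sum_{s=1}^r\theta_sk_s(\delta_{i_s}-\delta_{j_s})$$
*is conjugate under the dot action to a dominant weight, denoted $\mathtt R_\theta(\lambda)$. Then, for every dominant $\mu$,*
$$[K(\mu):L(\lambda)]=\begin{cases}1&\text{if }\mu=\mathtt R_\theta(\lambda)\text{ for some }\theta\in\{0,1\}^r,\\0&\text{otherwise.}\end{cases}$$

The case $mn=0$ is trivial, so we assume $m,n\ge1$.

### Previous proofs

Kac [K] treated typical weights ($r=0$). Serganova [S] first solved the character problem in general, using geometric induction. The formula above was conjectured by Van der Jeugt and Zhang [JZ], after related conjectures in [HKJ], and proved by Brundan [B]. Musson and Serganova [MS] later derived it combinatorially from [S]. It also follows from super duality [CL] and from the Kazhdan–Lusztig theory of category $\mathcal O$ [CLW, BLW], which are much deeper results.

The simplest earlier proofs known to me are Brundan's and its diagrammatic reworking by Brundan and Stroppel [BS, §2]. Both apply translation functors to a typical Kac module to obtain a projective with the predicted character. The difficulty is to show that this projective is indecomposable.

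Brundan does this either with Kujawa's theorem on translates of simple modules [Ku], or with Serganova's theorem that certain composition factors occur in Kac modules [S, Theorem 5.5]. The treatment in [BS] also determines the effect of translation on simple modules. Both proofs rely on the classification of central characters and on Kac's theory of typical modules.

### What is new

We prove directly that the Kac multiplicities of *every* projective satisfy certain alternating sum relations (Proposition 2). On the cube $\{\mathtt R_\theta(\lambda)\}$, these relations say that adjacent vertices have equal multiplicity. It is therefore enough to construct any projective whose support is this cube (Proposition 3).

The proof uses none of the following:

- translates of simple modules, or any previously known nontrivial composition factor;
- the classification of central characters, or Kac's typicality criterion;
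- odd reflections, tilting modules, canonical bases, or geometry.

The relations themselves are known as a consequence of the character theory. They say that classes of projectives are killed by a contraction map; compare [CS, Theorem 3.11] and [HPS], and the related cancellations in [Se]. The new contribution is their direct proof and their use to deduce the theorem.

The other ingredients adapt known ideas, and we prove them in full. Lemma 1 is Zou's BGG reciprocity [Z] at the level of characters, as in [GS]. Proposition 3 is a reduced form of the construction in [B, BS]. Starting from widely separated weights, tensoring only with the natural module, and using Casimir eigenvalues all appear in [BS]. Weight diagrams are due to Brundan and Stroppel. We use the symbols and the dictionary of [MS].

## 2. Preliminaries

### Diagrams

Encode a weight $\lambda$ by the two lists
$$a_i=\lambda_i-i\quad(i<0),\qquad b_j=j-\lambda_j\quad(j>0),$$
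so that $\lambda+\rho=\sum a_i\delta_i-\sum b_j\delta_j$. The dot action permutes each list. The weight is dominant exactly when the $a_i$ strictly decrease and the $b_j$ strictly increase. We thus identify dominant weights with pairs $(A,B)$ of subsets of $\mathbb Z$ of sizes $m$ and $n$.

The *diagram* of $(A,B)$ labels each integer by $\times$, $>$, $<$ or $\circ$, according as it lies in both sets, only in $A$, only in $B$, or in neither. Let $c_1>\dots>c_r$ be the positions of the crosses. Define their *partners* successively by
$$d_s=\min\{d>c_s:\ d\notin A\cup B\cup\{d_1,\dots,d_{s-1}\}\}.\tag{1}$$

We have $(\lambda+\rho|\delta_i-\delta_j)=b_j-a_i$ for $i<0<j$. So this $r$ is the one in the theorem, and $a_{i_s}=b_{j_s}=c_s$. Adding $k_s(\delta_{i_s}-\delta_{j_s})$ replaces $c_s$ by $c_s+k_s$ in both lists.

The condition on $(k_1,\dots,k_r)$ says that, for every $\theta$, neither list acquires a repetition. This holds exactly when the numbers $c_s+k_s$ are distinct and lie outside $A\cup B$; for necessity, take $\theta$ with one or two nonzero entries. The lexicographically smallest choice is therefore $c_s+k_s=d_s$.

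Thus **$\mathtt R_\theta(\lambda)$ is obtained by moving the cross from $c_s$ to $d_s$ whenever $\theta_s=1$.** We write $\operatorname{Cube}(\lambda)$ for this set of $2^r$ weights.

### Modules

We work with finite-dimensional $\mathfrak g$-supermodules that are sums of integral weight spaces, the $\nu$-weight space having parity $\sum_{i<0}\nu_i$. This parity convention does not affect multiplicities. The simple objects are the $L(\lambda)$, and every object is semisimple over $\mathfrak g_0$.

By Frobenius reciprocity, the modules
$$I(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}L_0(\lambda)$$
are projective, and every object is a quotient of a finite sum of them. Every projective is therefore a summand of such a sum. As in any category of finite length modules, an indecomposable projective $P$ has a unique simple quotient $L(\kappa)$. Exactness of $\operatorname{Hom}_{\mathfrak g}(P,-)$ then gives
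$$\dim\operatorname{Hom}_{\mathfrak g}(P,M)=[M:L(\kappa)].\tag{2}$$

Let $V$ be the natural module. If $P$ is projective, so is $P\otimes V$, since $\operatorname{Hom}_{\mathfrak g}(P\otimes V,-)\cong\operatorname{Hom}_{\mathfrak g}(P,-\otimes V^*)$.

### Characters

Write $\operatorname{ch}M=\sum_\nu(\dim M_\nu)x^\nu$, where $x^\nu=\prod x_i^{\nu_i}$. Put
$$D_0=\prod_{i<j,\ ij>0}(1-x_j/x_i),\qquad D_1=\prod_{i<0<j}(1+x_j/x_i)=\operatorname{ch}\Lambda\mathfrak g_{-1},$$
and, for any weight $\mu$,
$$\chi_\mu=\frac{D_1}{x^\rho D_0}\sum_{w\in W}\operatorname{sgn}(w)\,x^{w(\mu+\rho)}.\tag{3}$$

For dominant $\mu$, PBW and Weyl's character formula give $\operatorname{ch}K(\mu)=D_1\operatorname{ch}L_0(\mu)=\chi_\mu$. These characters have distinct highest weights, so they are linearly independent. The same holds for the $\operatorname{ch}L(\mu)$.

In general $\chi_{w\cdot\mu}=\operatorname{sgn}(w)\chi_\mu$, and $\chi_\mu=0$ if either list of $\mu$ has a repetition. For a $W$-invariant Laurent polynomial $\sum n_\nu x^\nu$, formula (3) gives
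$$\chi_\mu\sum_\nu n_\nu x^\nu=\sum_\nu n_\nu\chi_{\mu+\nu}.\tag{4}$$

We shall use the following observation twice. Let $E$ be an exterior algebra on finitely many weight vectors, with augmentation ideal $E_+$. If a finite-dimensional weight-graded $E$-module $M$ is a summand of a free module, then
$$\operatorname{ch}M=\operatorname{ch}E\cdot\operatorname{ch}(M/E_+M).\tag{5}$$
Indeed, $E$ is local, so $M$ is free, and weight vectors lifting a basis of $M/E_+M$ form an $E$-basis.

For a projective $P$ and a dominant weight $\mu$, define
$$(P:\mu)=\dim\operatorname{Hom}_{\mathfrak g}(P,K(\mu)),\qquad \operatorname{supp}P=\{\mu:(P:\mu)\ne0\}.$$

**Lemma 1.** *If $P$ is projective, then $\operatorname{ch}P=\sum_{\mu\text{ dominant}}(P:\mu)\chi_\mu$, and the sum is finite.*

*Proof.* By PBW, each $I(\lambda)$ is free over $U(\mathfrak g_{-1})=\Lambda\mathfrak g_{-1}$. So (5) gives $\operatorname{ch}P=D_1\operatorname{ch}(P/\mathfrak g_{-1}P)$. This is a finite sum of the $\chi_\mu$, with coefficients
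$$\dim\operatorname{Hom}_{\mathfrak g_0}(P/\mathfrak g_{-1}P,L_0(\mu))=\dim\operatorname{Hom}_{\mathfrak g}(P,K'(\mu)).$$
Here $K'(\mu)$ is coinduced from the $(\mathfrak g_0\oplus\mathfrak g_{-1})$-module $L_0(\mu)$ on which $\mathfrak g_{-1}$ acts as zero. By PBW, its character is $\operatorname{ch}(\Lambda\mathfrak g_1)^*\operatorname{ch}L_0(\mu)=\chi_\mu$. Hence $K'(\mu)$ and $K(\mu)$ have the same composition factors. Since $P$ is projective, the coefficient equals $(P:\mu)$. ∎

## 3. A relation satisfied by every projective

**Proposition 2.** *Let $P$ be projective, and let $A',B'\subset\mathbb Z$ have sizes $m-1$ and $n-1$. Then*
$$\sum_{c\notin A'\cup B'}\varepsilon_c\,\bigl(P:(A'\cup\{c\},B'\cup\{c\})\bigr)=0,\tag{6}$$
*where $\varepsilon_c=(-1)^{c+\#\{a\in A':\,a<c\}+\#\{b\in B':\,b<c\}}$.*

*Proof.* Put
$$e=e_{-1,1},\qquad f=e_{1,-1},\qquad h=ef+fe=e_{-1,-1}+e_{1,1},\qquad u=x_1/x_{-1}.$$
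In $U(\mathfrak g)$ we have $e^2=f^2=0$, and $h$ commutes with $e$ and $f$. So the kernel $M^h$ of $h$ on a module $M$ is a module over the exterior algebra $\Lambda(e,f)$.

Order the odd root vectors with $e,f$ first. By PBW, $I(\lambda)$ has a basis of the form $\{v,ev,fv,efv\}$, with $v$ running through a set of weight vectors. Keeping those $v$ with $hv=0$ shows that $I(\lambda)^h$ is free over $\Lambda(e,f)$. So (5) applies to $P^h$. Since $\operatorname{ch}\Lambda(e,f)=(1+u^{-1})(1+u)$, we conclude that
$$(1+u)^2\ \text{ divides }\ \operatorname{ch}P^h.\tag{7}$$

By Lemma 1, $G=\operatorname{ch}P/(1+u)$ is a Laurent polynomial. Let $\varphi$ be the substitution
$$x_{-1}\mapsto t,\qquad x_1\mapsto-t,$$
which fixes the other variables. Then $\varphi(x^\nu)$ has degree $\nu(h)$ in $t$, and $\varphi(u)=-1$. Hence the coefficient of $t^0$ in $\varphi(G)$ is $\varphi\bigl(\operatorname{ch}P^h/(1+u)\bigr)$. This is zero by (7).

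By Lemma 1 and (3),
$$\Phi:=\sum_\mu(P:\mu)\sum_{w\in W}\operatorname{sgn}(w)\,x^{w(\mu+\rho)}=G\cdot\frac{x^\rho D_0}{D_1/(1+u)}.$$
The factors of the last fraction that involve $x_{-1}$ or $x_1$ are
$$\frac{x_{-1}}{x_1}\ \prod_{i<-1}\frac{1-x_{-1}/x_i}{1+x_1/x_i}\ \prod_{j>1}\frac{1-x_j/x_1}{1+x_j/x_{-1}},$$
and $\varphi$ sends this expression to $-1$. So $\varphi(\Phi)$ is $\varphi(G)$ times a rational function independent of $t$. The coefficient of $t^0$ in $\varphi(\Phi)$ therefore vanishes too.

Write $A'=\{a_{-m}>\dots>a_{-2}\}$ and $B'=\{b_2<\dots<b_n\}$, and put $y=\prod_{i<-1}x_i^{a_i}\prod_{j>1}x_j^{-b_j}$. Taking the coefficient of $t^0y$ in $\varphi(\Phi)$ gives
$$\sum_{c\in\mathbb Z}(-1)^c\cdot\bigl(\text{coefficient of }x_{-1}^cx_1^{-c}y\text{ in }\Phi\bigr)=0.$$
Since $\Phi$ is alternating under $W$, the terms with $c\in A'\cup B'$ vanish. For any other $c$, sorting the two lists of exponents gives the corresponding term of (6). ∎

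## 4. A projective supported on the cube

**Proposition 3.** *For every dominant $\lambda$ there is a projective $Q$ with $\operatorname{supp}Q=\operatorname{Cube}(\lambda)$.*

*Proof.* The Casimir element $\Omega=\sum_{i,j}\operatorname{sgn}(j)e_{ij}e_{ji}$ is central. It acts on a highest weight vector of weight $\mu$ by
$$\sum_i\operatorname{sgn}(i)\mu_i(\mu_i-2i)+(m+n+1)\sum_i\mu_i.$$
Thus the central element $Z=(m+n+1)\sum e_{ii}-\Omega-(\rho|\rho)$ acts on $K(\mu)$ by
$$z(\mu):=-(\mu+\rho|\mu+\rho)=\sum_{i<0}a_i^2-\sum_{j>0}b_j^2,$$
where $a_i,b_j$ are the lists of $\mu$. The function $z$ is defined on all weights and is invariant under the dot action.

Write $M[\zeta]$ for the generalized $\zeta$-eigenspace of $Z$ on $M$. If $P$ is projective, so is its summand $P[\zeta]$, and
$$\operatorname{supp}P[\zeta]=\{\mu\in\operatorname{supp}P:z(\mu)=\zeta\}.\tag{8}$$

**Step 1: separated weights.** Suppose that $\lambda=(A,B)$ satisfies $\max A+n\le\min B$. Then $\operatorname{Cube}(\lambda)=\{\lambda\}$. By PBW and (4),
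$$\operatorname{ch}I(\lambda)=\chi_\lambda\operatorname{ch}\Lambda\mathfrak g_1=\sum_S\chi_{\lambda_S},\qquad\lambda_S=\lambda+\sum_{(i,j)\in S}(\delta_i-\delta_j),$$
where $S$ runs over all sets of pairs $(i,j)$ with $i<0<j$.

Let $\alpha_i\le n$ and $\beta_j$ count the pairs in $S$ containing $i$ and $j$, respectively. The lists of $\lambda_S$ are $a_i+\alpha_i$ and $b_j+\beta_j$. For $S\ne\varnothing$ we therefore have
$$z(\lambda_S)-z(\lambda)=\sum_{(i,j)\in S}(2a_i+\alpha_i-2b_j-\beta_j)<0.$$
By Lemma 1 and (8), the projective $I(\lambda)[z(\lambda)]$ has support $\{\lambda\}$.

**Step 2: translation.** For $p\in\mathbb Z$, a *$p$-move* on $(A,B)$ is either of the following operations:

- replace $p$ by $p+1$ in $A$, provided $p\in A$ and $p+1\notin A$;
- replace $p+1$ by $p$ in $B$, provided $p+1\in B$ and $p\notin B$.

Either operation increases $z$ by $2p+1$. For dominant $\mu$, formula (4) gives $\chi_\mu\operatorname{ch}V=\sum_i\chi_{\mu+\delta_i}$. The nonzero terms correspond exactly to the dominant weights obtained from $\mu$ by a $p$-move for some $p$.

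For projective $P$, define the projective
$$F_pP=\bigoplus_\zeta\,(P[\zeta]\otimes V)[\zeta+2p+1].$$
All the multiplicities $(P:\mu)$ are nonnegative. So Lemma 1 and (8) show that $\operatorname{supp}F_pP$ is the set of weights obtained from members of $\operatorname{supp}P$ by one $p$-move.

**Step 3: induction.** Fix $N$ and consider the dominant weights $\lambda=(A,B)$ with
$$\max A\le N-n,\qquad\max B\le N+n-1.\tag{9}$$
Every dominant weight satisfies (9) for large $N$. We use downward induction on $\sum_{b\in B}b$, which is bounded above.

If $B=\{N,\dots,N+n-1\}$, Step 1 applies. Otherwise there is $p\in B$ with $p+1\notin B$ and $p+1\le N+n-1$. There are four possibilities for the labels of $\lambda$ at $(p,p+1)$. Define $\nu$ by changing these two labels as follows.

| Case | $\lambda$ | $\nu$ | $Q$ |
|---|---|---|---|
| 1 | $(<,\circ)$ | $(\circ,<)$ | $F_pQ'$ |
| 2 | $(\times,>)$ | $(>,\times)$ | $F_pQ'$ |
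| 3 | $(<,>)$ | $(>,<)$ | $F_pF_pQ'$ |
| 4 | $(\times,\circ)$ | $(>,<)$ | $F_pQ'$ |

In each case $p$ is replaced by $p+1$ in $B$, and no element of $A$ increases. So $\nu$ satisfies (9), and by induction there is a projective $Q'$ with support $\operatorname{Cube}(\nu)$. We check that the module $Q$ in the table has support $\operatorname{Cube}(\lambda)$.

The complete list of $p$-moves, in terms of the labels at $(p,p+1)$, is
$$(\bullet,<)\to(<,\bullet),\qquad(>,\bullet)\to(\bullet,>)\qquad\text{for }\bullet\in\{\circ,\times\},$$
$$(>,<)\to(\times,\circ)\to(<,>),\qquad(>,<)\to(\circ,\times)\to(<,>).$$
All members of $\operatorname{Cube}(\nu)$ have their symbols $<$ and $>$ in the same positions.

In cases 1–3, the list shows that $\operatorname{supp}Q$ is obtained from $\operatorname{Cube}(\nu)$ by interchanging positions $p$ and $p+1$. This interchange takes $\nu$ to $\lambda$ and preserves the relative order of the positions labelled $\times$ or $\circ$. It therefore respects rule (1), and takes $\operatorname{Cube}(\nu)$ to $\operatorname{Cube}(\lambda)$.

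In case 4, $\operatorname{supp}Q$ is obtained by replacing $(>,<)$ by either $(\times,\circ)$ or $(\circ,\times)$ in each member of $\operatorname{Cube}(\nu)$. By (1), the cross of $\lambda$ at $p$ has partner $p+1$. The other crosses have the same partners as in $\nu$, because $p$ and $p+1$ are unavailable to them in both diagrams. So again $\operatorname{supp}Q=\operatorname{Cube}(\lambda)$. ∎

## 5. Proof of the theorem

Take $Q$ as in Proposition 3. Let $P$ be any indecomposable summand of $Q$, with simple quotient $L(\kappa)$. By (2),
$$(P:\mu)=[K(\mu):L(\kappa)].$$
This function of $\mu$ vanishes outside $\operatorname{Cube}(\lambda)$ and equals $1$ at $\mu=\kappa$. In particular, $\kappa\in\operatorname{Cube}(\lambda)$.

Let $\mu,\mu'$ be adjacent vertices of the cube, differing only in whether the $s$th cross is at $c_s$ or at $d_s$. Deleting this cross from either one gives the same pair $(A',B')$. Every vertex of the cube has a cross at $c_s$ or at $d_s$. So $\mu$ and $\mu'$ are the only vertices of the form $(A'\cup\{c\},B'\cup\{c\})$, and relation (6) reads
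$$\pm(P:\mu)\pm(P:\mu')=0.$$
Both multiplicities are nonnegative, so they are equal.

The cube is connected. Hence $[K(\mu):L(\kappa)]$ equals $1$ for all $\mu\in\operatorname{Cube}(\lambda)$, and $0$ for all other $\mu$.

It remains to show that $\kappa=\lambda$. Taking $\mu=\lambda$ shows that $\kappa$ is a weight of $K(\lambda)\cong\Lambda\mathfrak g_{-1}\otimes L_0(\lambda)$. Hence $\sum_{i<0}\kappa_i\le\sum_{i<0}\lambda_i$. Moving a cross to the right strictly increases this sum, so $\lambda$ is the only vertex of the cube satisfying the inequality. Thus $\kappa=\lambda$. ∎

## 6. An example

Take $\mathfrak{gl}(2|2)$ and $\lambda=0$. Then $A=B=\{1,2\}$, and the crosses at $2$ and $1$ have partners $3$ and $4$.

Step 1 gives a projective $Q_0$ with support $\{(\{1,2\},\{4,5\})\}$. The support of $F_2F_1F_3F_2F_4F_3Q_0$ consists of the four weights whose crosses are at
$$\{1,2\},\quad\{1,3\},\quad\{2,4\},\quad\{3,4\}.$$
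Let $m_{12},m_{13},m_{24},m_{34}$ be their multiplicities in an indecomposable summand. Relation (6), with $A'=B'$ equal to $\{1\}$, $\{2\}$ and $\{3\}$ in turn, gives
$$m_{12}=m_{13},\qquad m_{12}=m_{24},\qquad m_{13}=m_{34}.$$
As in Section 5, the trivial module therefore occurs once in each of these four Kac modules, and in no other.
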